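\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dom}{\mathsf{dom}}

\begin{document}

\title{Confluent 2-Dimensional Temperature-1 Tile Assembly Systems Block Only Locally}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Durand-Lose, Hoogeboom and Jonoska that confluent (deterministic) temperature 1 tile assembly systems in the plane are not computationally universal.
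  By superimposing two closed curves, we show that a tile can block growth only at a bounded distance from itself in the binding graph.
  It follows that the maximal assembly has a spanning tree with finitely many subtrees up to translation.
  Folding this tree gives a \emph{quipu}, a computable finite description of the assembly as a disjoint union of combs, so each tile type occupies a semi-linear set.
  No pumping lemma is needed, and grids are no longer an exceptional case.
  We also deduce that confluence is decidable.
\end{abstract}

\renewcommand{\abstractname}{Keywords}
\begin{abstract}
  Tile assembly system; Confluence; Non-cooperative binding; Dominator; Regular tree; Quipu; Semi-linear set.
\end{abstract}

\section{Introduction}

In Winfree's abstract tile assembly model~\cite{Winfree}, an abstraction of DNA self-assembly, square tiles with glues on their sides attach one at a time to a structure that grows from a seed.
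At temperature 2 a tile may have to wait for two neighbors, and this cooperation suffices to simulate Turing machines.
At temperature 1 a single matching glue is enough, and the only way for one part of an assembly to control another is to stand in its way.
A system is \emph{confluent}, or directed, when the order of attachments has no effect on the tile that ends up at each position.

Temperature 1 was long suspected to be weak~\cite{RW}, although modest changes make it universal: a third dimension~\cite{CFS}, one repelling glue~\cite{PSS}, or synchronous attachment~\cite{BDPR}.
Doty, Patitz and Summers~\cite{DPS} showed that confluent planar systems build only semi-linear sets, assuming that all long paths can be pumped.
Meunier and Woods~\cite{MW} ruled out a natural form of bounded Turing machine simulation.

Two unconditional routes to the general result are known.
Durand-Lose, Hoogeboom and Jonoska~\cite{DHJ} first find one ultimately periodic path in an infinite maximal assembly.
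They then add such paths one by one to an automaton called a quipu, and show that the process either reveals a grid or covers the assembly.
Meunier and Regnault~\cite{MR} complete the classification of~\cite{DPS} by means of the pumping lemma of Meunier, Regnault and Woods~\cite{MRW}.
Both routes require a long geometric analysis to produce periodic paths, and a second analysis of what grows on them.
More recently, Ivanov and Regnault~\cite{IR} refined the methods of~\cite{MRW} into a linear bound on the diameter of finite maximal assemblies.

Here we prove that \emph{the maximal assembly of every confluent temperature 1 system is generated by a quipu, which can be computed from the system} (Theorem~\ref{th:main}).
This contains the main result of~\cite{DHJ}, ``a grid or a quipu, found in finite time'', since the second alternative always holds.
Our algorithm is a plain search, which replaces the filtration used there.

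The proof starts from blocking, and periodic paths appear only as a consequence.
In a confluent system, a tile at $y$ can block growth from a neighboring tile at $x$ only if every path from the seed to $x$ passes through $y$.
A path from $y$ to $x$ then closes up into a loop, and one side of this loop is free of obstacles.
Given two such loops of the same kind, we lay one over the other and follow the boundary of the common free region.
The resulting path grows at both places, so a single loop bounds all the others.
This is the only step that uses planarity.
It implies that whatever grows behind a cut vertex is determined by a bounded amount of data.
A tile that is far from every cut vertex separating it from the seed could itself serve as a seed, and then its repetitions are periods of the assembly it generates.
Together these facts give the spanning tree.

Several ingredients are borrowed.
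Lemma~\ref{lem:cogrow} is a form of the co-growth of~\cite{DHJ}, a relative of the right-priority paths of~\cite{MW,MRW}; the new step is to apply it to the loops closed by blocking.
Dominators, a standard notion for flow graphs, are the complements of the non-causal sets of~\cite{DHJ}.
Obtaining an automaton from finitely many cones goes back to Cannon~\cite{Cannon} and to Muller and Schupp~\cite{MS}, and the window movie lemma~\cite{WML} plays a similar part in self-assembly.
Lemma~\ref{lem:autonomous} is close in spirit to the study of periodic assemblies in~\cite{MR}.
No result from these papers is used.

Section~\ref{sec:def} fixes the model, and Section~\ref{sec:local} shows that blocking is local.
Section~\ref{sec:structures} treats cones and the tiles that can serve as seeds.
The spanning tree is built in Section~\ref{sec:tree} and folded into a quipu in Section~\ref{sec:quipu}.
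Section~\ref{sec:conclusion} lists what remains open.

\section{Definitions}
\label{sec:def}

We view $\Z^2$ as the square lattice drawn in $\R^2$, with origin $\oo$ and with the set $D$ of the four unit vectors, called \emph{directions}, taken in some fixed order.
A \emph{path} never repeats a vertex, while a \emph{walk} may.
We write $X+v$ for the translate of $X$ by $v$, and $G\setminus c$ for the graph $G$ with the vertex $c$ deleted.

Three classical results are used.
A simple closed polygon divides the plane into a bounded and an unbounded component, and is the boundary of both.
Every face of a finite 2-connected plane graph is bounded by a cycle (for these two, see~\cite[Chapter~4]{Diestel}).
Presburger arithmetic, the first-order theory of $(\Z,+,<)$, is decidable~\cite{Presburger}.

\paragraph{Tile Assembly System.}
The model is that of~\cite{DHJ}.
A \emph{tile type} $t$ has a glue $t_d$ for each $d\in D$, and $t'$ \emph{binds to $t$ in direction $d$} if $t_d=t'_{-d}$.
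(An inert side is given a glue that matches nothing.)
A \emph{tile assembly system} (TAS) is a pair $(T,\sigma)$, where $T$ is a finite set of tile types and the \emph{seed} $\sigma$ is a tile type that may or may not belong to $T$.

An \emph{assembly} is a partial map from $\Z^2$ to tile types.
Its \emph{binding graph} has its domain as vertex set, and joins two neighboring vertices when their tiles bind.
An assembly is \emph{producible} if its binding graph is connected, it has $\sigma$ at $\oo$, and all its other tiles are in $T$.
The TAS is \emph{confluent} if any two producible assemblies agree wherever both are defined.
In that case their union is itself producible; it is the \emph{maximal assembly} $\amax$.

A \emph{tile path} is a finite lattice path with a tile on each vertex, such that consecutive tiles bind and all tiles after the first are in $T$.
A tile path \emph{from the seed}, that is, starting with $\sigma$ at $\oo$, is producible, and every tile of a producible assembly lies on one.
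So a TAS fails to be confluent exactly when two tile paths from the seed disagree at some vertex.

\medskip\noindent
\emph{Notation.}
Unless stated otherwise, $(T,\sigma)$ is confluent, $G$ is the binding graph of $\amax$, and $\dist$ is the distance in $G$.
Subgraphs of $G$ carry their tiles, and translations are required to preserve them.

\paragraph{Dominators.}
A vertex $y$ \emph{dominates} a vertex $x\neq y$ if every path of $G$ from $\oo$ to $x$ contains $y$.
Each vertex has finitely many dominators, and $\oo$ dominates every other vertex.
If $y$ dominates $x$, then it dominates the whole component of $x$ in $G\setminus y$.
Only dominators can stop growth:

\begin{lemma}[blocking]
  \label{lem:block}
  Let $\pi$ be a tile path that starts with the tile $\amax(x)$ at $x$ and is not contained in $\amax$.
  Let $y$ be its first vertex whose tile is not in $\amax$, and let $z$ be the vertex before $y$.
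  Then $y$ dominates both $z$ and $x$.
\end{lemma}

\begin{proof}
  If a path of $G$ from $\oo$ to $z$ avoided $y$, we could extend it by the tile that $\pi$ has at $y$.
  This would be a tile path from the seed not contained in $\amax$, which is impossible.
  So $y$ dominates $z$, and $\pi$ connects $x$ to $z$ in $G\setminus y$.
\end{proof}

\begin{lemma}[co-growth]
  \label{lem:cogrow}
  Suppose $\amax(y)=\amax(y+v)$.
  Let $W$ be a lattice path from $y$ such that, for each edge $e$ of $W$, at least one of $e$ and $e+v$ is an edge of $G$.
  If $W$ contains no dominator of $y$ and $W+v$ contains no dominator of $y+v$, then both $W$ and $W+v$ are paths of $G$.
\end{lemma}

\begin{proof}
  We show by induction that corresponding prefixes of $W$ and $W+v$ are paths of $G$ with the same tiles.
  Let $e$ be the next edge of $W$.
  By symmetry, assume that $e$ is in $G$.
  The prefix ending with $e$ is then a path of $G$, and it is a tile path because it does not visit $\oo$ after its first vertex.
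  Its translate by $v$ starts with $\amax(y+v)$ and contains no dominator of $y+v$.
  By Lemma~\ref{lem:block}, this translate is contained in $\amax$.
\end{proof}

\section{Every Confluent TAS Blocks Locally}
\label{sec:local}

The vertices $y$ and $z$ of Lemma~\ref{lem:block} are neighbors in the lattice.
We show that they are also close in $G$.

\begin{theorem}[local blocking]
  \label{th:local}
  There is a constant $L$ such that $\dist(y,x)\le L$ whenever $y$ dominates $x$ and $x-y\in D$.
\end{theorem}

\begin{proof}
  Call such a pair $(y,x)$ a \emph{contact} if $y\ne\oo$ and $xy$ is not an edge of $G$.
  At most four pairs have $y=\oo$, so it suffices to consider contacts.

  A \emph{loop} of the contact $(y,x)$ is a simple closed polygon $J$ made of the segment $xy$ and a path of $G$ from $y$ to $x$.
  The vertex $y$ dominates all other vertices of $J$, so a path of $G$ from $\oo$ to $y$ meets $J$ only at $y$.
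  Hence $\oo$ and all other dominators of $y$ lie in the same component of $\R^2\setminus J$.
  Let $\Omega(J)$ be the other component.
  Then
  \begin{equation}
    \label{eq:free}
    \text{the closure of $\Omega(J)$ contains no dominator of $y$.}
  \end{equation}

  For each contact choose a loop $J$, \emph{with $\Omega(J)$ bounded if possible}.
  Sort the contacts by the tile type $\amax(y)$, the direction $x-y$, whether $\Omega(J)$ is bounded, and whether $\Omega(J)$ lies to the left or to the right of the segment from $y$ to $x$.
  There are finitely many sorts.
  So we may fix a contact $(y,x)$, with loop $J$, and bound $\dist(y',x')$ for the other contacts $(y',x')=(y+v,x+v)$, $v\neq0$, of the same sort.
  Let $J'$ be the loop chosen for $(y',x')$.

  The cycles $J$ and $J'-v$ share the edge $xy$, so their union is a 2-connected plane graph.
  Let $f$ be its face along $xy$ on the side where $\Omega(J)$ and $\Omega(J')-v$ lie (Figure~\ref{fig:loops}).
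  As $f$ is connected and meets neither cycle,
  \[
    f\subseteq \Omega(J)\cap(\Omega(J')-v).
  \]
  The boundary of $f$ is a cycle, made of $xy$ and a path $W$ from $y$ to $x$.
  By~\eqref{eq:free} for $J$ and $J'$, Lemma~\ref{lem:cogrow} applies, and both $W$ and $W+v$ are paths of $G$.

  \begin{figure}[hbt]
    \centering
    \begin{tikzpicture}[scale=.7]
      \fill[gray!15] (0,0)--(4,0)--(4,2)--(2,2)--(2,3)--(0,3)--cycle;
      \draw[line width=5pt,gray!50] (0,0)--(4,0)--(4,2)--(2,2)--(2,3)--(0,3)--(0,1);
      \draw[thick,blue] (-4,0)--(6,0)--(6,2)--(2,2)--(2,4)--(0,4)--(0,1);
      \draw[thick,red,dashed] (-3,-2)--(-1,-2)--(-1,0)--(0,0)--(0,-1)--(4,-1)--(4,3)--(-1,3)--(-1,1)--(0,1);
      \draw[very thick,dotted] (0,0)--(0,1);
      \fill (0,0) circle (.12) node[below left] {$y$};
      \fill (0,1) circle (.12) node[above left] {$x$};
      \fill (-4,0) circle (.12) node[left] {$\oo$};
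      \fill (-3,-2) circle (.12) node[left] {$\oo-v$};
      \node at (2,1) {$f$};
      \node[right,blue] at (6,1) {$J$};
      \node[right,red] at (4,-1) {$J'-v$};
    \end{tikzpicture}
    \caption{Two superimposed loops in the bounded case. The thick path $W$ meets the two paths coming from the seed only at $y$.}
    \label{fig:loops}
  \end{figure}

  \emph{Suppose $\Omega(J)$ is bounded.}
  The path $W+v$ joins $y'$ to $x'$, and $W$ lies in the closure of $\Omega(J)$.
  So $\dist(y',x')$ is at most the number of lattice points in that closure, which does not depend on $(y',x')$.

  \emph{Suppose $\Omega(J)$ is unbounded.}
  The boundary of $f$ is a loop of $(y,x)$, and $f$ is its side not containing $\oo$.
  By the choice of $J$, the face $f$ is unbounded.
  So $J'-v$ lies on or inside the polygon formed by $W$ and $xy$.
  The linear function $p\mapsto -v\cdot p$ has a larger maximum on $J'-v$ than on $J'$.
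  Hence some vertex $u$ of $W$ lies strictly outside $J'$, that is, in $\Omega(J')$.
  Every path of $G$ from $\oo$ to $u$ meets $J'$ and therefore contains $y'$.
  Thus $y'$ dominates $u$.
  One of the two parts of $W$, from $u$ to $y$ or from $u$ to $x$, avoids $y'$, so $y'$ dominates $y$ or $x$.
  This leaves finitely many possibilities for $y'$, and the sort contains only finitely many contacts.
\end{proof}

\section{Basic Structures}
\label{sec:structures}

\subsection{Cones}

\begin{definition}[cone]
  A \emph{cone} is a pair $(c,K)$, where $c$ is a vertex of $G$ and $K$ is a component of $G\setminus c$ that does not contain $\oo$.
\end{definition}

\begin{lemma}[finitely many cones]
  \label{lem:cones}
  Up to translation there are only finitely many cones.
\end{lemma}

\begin{proof}
  Let $(c,K)$ be a cone and let $x\in K$ be adjacent to $c$ in $G$.
  Let $O$ be the set of dominators of $c$ within distance $L$ of $c$.
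  We claim that $K$ is the union of the tile paths that start with $\amax(x)$ at $x$ and avoid $O\cup\{c\}$.
  The lemma follows, because $\amax(c)$, $\amax(x)$, $x-c$ and $O-c$ take finitely many values.

  A path from $\oo$ to $c$ avoids $K$, so $K$ contains no dominator of $c$.
  Hence every path in $K$ from $x$ is a tile path of the stated kind.
  Conversely, let $\pi$ be such a tile path.
  If it is contained in $\amax$, then it lies in $K$.
  Otherwise take $y$ and $z$ as in Lemma~\ref{lem:block}; then $z\in K$.
  Since $y$ dominates $x$ and $y\neq c$, it dominates $c$, and so $y\notin K$.
  Every path from $y$ to $z$ therefore passes through $c$, and $\dist(y,c)\le\dist(y,z)\le L$ by Theorem~\ref{th:local}.
  So $y\in O$, although $\pi$ avoids $O$.
\end{proof}

\subsection{Autonomous tiles}

\begin{definition}[autonomous]
  A tile type $t\in T$ is \emph{autonomous} if the TAS $(T,t)$ is confluent.
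  We then write $\beta_t$ for its maximal assembly and $G_t$ for the binding graph of $\beta_t$.
  A vertex is autonomous if its tile type is.
\end{definition}

\begin{example}
  Let $T=\{A,B\}$, where $A$ has glue $a$ to the east and west and glue $b$ to the north, and $B$ has glue $b$ to the north and south.
  Then $A$ is autonomous: $\beta_A$ is a row of $A$'s with a column of $B$'s on each.
  The type $B$ is not, since both $A$ and $B$ bind below it.
  In $\beta_A$ this conflict never arises, because each $B$ is dominated by the vertex below it.
\end{example}

\begin{lemma}[nearby dominator]
  \label{lem:near}
  There is a constant $k$ such that every non-autonomous vertex $x\neq\oo$ of $G$ has a dominator within distance $k$.
\end{lemma}

\begin{proof}
  For each non-autonomous $t\in T$, fix two tile paths that start with $t$ at $\oo$ and disagree at some vertex.
  Let $N$ bound all their lengths.
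  If $\amax(x)=t$, then one of the two paths, translated to start at $x$, is not contained in $\amax$.
  With $y$ and $z$ as in Lemma~\ref{lem:block}, $y$ dominates $x$ and $\dist(x,y)\le\dist(x,z)+\dist(z,y)\le N+L$.
\end{proof}

\begin{lemma}[autonomous tiles]
  \label{lem:autonomous}
  Let $t$ be autonomous.
  \begin{enumerate}
  \item[(a)] If a component $K$ of $G\setminus\oo$ has the tile $t$ at $x$, then $K$ is a component of $(G_t+x)\setminus\oo$, with the same tiles.
  \item[(b)] If $\beta_t$ has the same autonomous tile type at $z$ and at $z'$, then $\beta_t+(z'-z)=\beta_t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The assembly $K-x$ is producible in $(T,t)$, so $K$ is contained in $\beta_t+x$.
  Let $zy$ be an edge of $G_t+x$ with $z\in K$ and $y\ne\oo$.
  Take a path of $G$ from $\oo$ to $z$.
  Either it contains $y$, or the tile of $\beta_t+x$ at $y$ extends it to a tile path from the seed.
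  In both cases $y\in K$.

  (b) Let $s$ be this tile type.
  The assembly $\beta_t-z$ is producible in $(T,s)$, so $\beta_t\subseteq\beta_s+z$.
  Then $\beta_s+z$ has $t$ at $\oo$ and is producible in $(T,t)$.
  Hence $\beta_t=\beta_s+z$, and likewise $\beta_t=\beta_s+z'$.
\end{proof}

\section{Regular Spanning Trees}
\label{sec:tree}

In a rooted tree, the \emph{subtree at $x$} consists of $x$ and its descendants and is rooted at $x$.

\begin{definition}[regular tree]
  A rooted tree in the lattice, with tiles on its vertices, is \emph{regular} if it has finitely many subtrees up to translation.
\end{definition}

Moving the root changes only the subtrees at the vertices between the old root and the new one, so regularity does not depend on the root.
Placing the root at the vertex or edge concerned gives two facts.
Deleting a vertex from a regular tree leaves finitely many regular trees.
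Joining two disjoint regular trees by an edge gives a regular tree.

Let $Z$ be a connected set of vertices of $G$ that contains $\oo$.
The \emph{parent} of a vertex $x\notin Z$ is $x+d$, where $d$ is the first direction such that $x+d$ is adjacent to $x$ in $G$ and closer to $Z$.
This defines a spanning forest of $G$, the \emph{forest over $Z$}, with one tree rooted at each vertex of $Z$.
Let $F_x$ be its subtree at $x$, and let $k$ be as in Lemma~\ref{lem:near}.

\begin{lemma}[forest]
  \label{lem:forest}
  Up to translation, there are finitely many trees $F_x$ with $x$ non-autonomous and $\dist(x,Z)>k$.
\end{lemma}

\begin{proof}
  Such an $x$ has a dominator $c$ with $\dist(x,c)\le k$.
  Let $(c,K)$ be the cone with $x\in K$.
  The set $Z$ is connected, contains $\oo$ and avoids $c$, so it avoids $K$.
  Hence $\dist(u,Z)=\dist(u,c)+\dist(c,Z)$ for all $u\in K$.
  It follows that $F_x$ lies in $K$ and that the parents of the vertices of $K$ are determined by the cone.
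  So $F_x$ is determined by the cone and the vector $x-c$, and Lemma~\ref{lem:cones} applies.
\end{proof}

\begin{lemma}[autonomous seed]
  \label{lem:periodic}
  If $t$ is autonomous, then $G_t$ has a regular spanning tree.
\end{lemma}

\begin{proof}
  We work in the confluent TAS $(T,t)$.
  Let $\Lambda=\{v\in\Z^2 : \beta_t+v=\beta_t\}$ be the group of periods, which may be trivial.
  Let $Y$ be a maximal tree in $G_t$ that contains $\oo$ and whose vertices are distinct modulo $\Lambda$.
  An edge leaving the set $Y+\Lambda$ could be translated so as to enlarge $Y$.
  So there is no such edge, and the trees $Y+\lambda$, $\lambda\in\Lambda$, partition the vertices of $G_t$.
  Since $G_t$ is connected, $\Lambda$ is generated by those $\lambda$ for which an edge joins $Y$ to $Y+\lambda$.
  Among these choose a maximal linearly independent family $v_1,\dots,v_r$, where $0\le r\le2$.
  It generates a subgroup $\Lambda'$ of finite index in $\Lambda$.
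  Choose a finite tree $Y_0\subseteq Y$ containing $\oo$ such that, for each $i\le r$, some edge $e_i$ joins $Y_0$ to $Y_0+v_i$.

  Put $Z=Y_0+\Lambda'$.
  Join the disjoint trees $Y_0+\lambda$, $\lambda\in\Lambda'$, by the edges $e_1+\Z v_1$ if $r\ge1$, and also by the edges $e_2+\Lambda'$ if $r=2$.
  The copies of $Y_0$ are then arranged as a point, a line, or a line with a transversal line through each of its points.
  So we have a spanning tree of $Z$.
  Adding the forest over $Z$, which is invariant under $\Lambda'$, gives a spanning tree of $G_t$, which we root at $\oo$.

  Consider its subtrees up to translation.
  The subtree at $y+\sum_i n_iv_i\in Z$, with $y\in Y_0$, depends only on $y$ and the signs of the $n_i$.
  The subtree at $x\notin Z$ is $F_x$.
  The vertices within distance $k$ of $Z$ form finitely many classes modulo $\Lambda'$, and by Lemma~\ref{lem:autonomous}(b) so do the autonomous vertices.
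  These vertices thus contribute finitely many trees $F_x$, and Lemma~\ref{lem:forest} covers all others.
\end{proof}

\begin{theorem}
  \label{th:tree}
  The binding graph $G$ of the maximal assembly of a confluent TAS has a regular spanning tree.
\end{theorem}

\begin{proof}
  Let $K$ be one of the at most four components of $G\setminus\oo$.
  We partition its vertices into finitely many regular trees.

  If $K$ has an autonomous tile $t$ at $x$, take a regular spanning tree of $G_t+x$ and delete $\oo$ if it is present.
  By Lemma~\ref{lem:autonomous}(a), each of the resulting trees lies in $K$ or is disjoint from $K$, and together they cover $K$.

  If $K$ has no autonomous vertex, take the forest over $Z=\{\oo\}$.
  The trees $F_x$, for the vertices $x\in K$ adjacent to $\oo$ in $G$, partition $K$.
  They are regular by Lemma~\ref{lem:forest}, since only finitely many vertices are within distance $k$ of $\oo$.

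  Together with $\{\oo\}$, we now have finitely many regular trees that partition the vertices of $G$.
  As $G$ is connected, finitely many edges join them into one tree, and this tree is regular.
\end{proof}

\section{Quipu Construction in Finite Time}
\label{sec:quipu}

In a directed graph whose arcs are labeled by directions, the \emph{displacement} of a finite walk is the sum of its labels.

\begin{definition}[quipu~\cite{DHJ}]
  A \emph{quipu} for a TAS $(T,\sigma)$ is a finite rooted directed graph $Q$, with tile types on its vertices and directions on its arcs, such that:
  \begin{enumerate}
  \item the root carries $\sigma$ and has no incoming arc, and the other vertices carry types from $T$;
  \item the tile at the head of an arc labeled $d$ binds in direction $d$ to the tile at its tail;
  \item exactly one path leads from the root to each vertex, and arcs with the same tail have different labels;
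  \item cycles are pairwise vertex-disjoint, and each is entered by exactly one arc;
  \item no path meets three cycles;
  \item different walks from the root have different displacements.
  \end{enumerate}
  For each walk from the root, place the tile of its last vertex at its displacement.
  This defines a producible assembly $\alpha_Q$.
\end{definition}

The further requirement of~\cite{DHJ}, that walks from the root trace self-avoiding lattice paths, follows from condition~6.
By conditions~3 and~4, the walks from the root to a vertex are obtained from the path to that vertex by inserting full turns of the cycles it meets.
By condition~5, their displacements form a set
\begin{equation}
  \label{eq:cover}
  a+\N b+\N c,
\end{equation}
where $b$ and $c$ are the displacements of these cycles, taken to be $0$ for missing cycles.
When there are two cycles, the first traces the backbone of a comb and the second traces its teeth.

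\begin{theorem}
  \label{th:main}
  Every confluent TAS has a quipu $Q$ with $\alpha_Q=\amax$, and such a quipu can be computed from the TAS.
\end{theorem}

\begin{proof}
  \emph{Existence.}
  Root the tree of Theorem~\ref{th:tree} at $\oo$.
  Call two vertices other than $\oo$ \emph{equivalent} if their subtrees are translates of each other, and put $\oo$ in a class of its own.
  The vertices of $Q$ are those $x$ for which the tree path from $\oo$ to $x$ contains no two equivalent vertices.
  There are finitely many, and they keep their tiles.
  For each such $x$ and each child $x+d$, draw an arc labeled $d$ from $x$.
  It leads to $x+d$ if this is a vertex of $Q$.
  Otherwise it is a \emph{back arc}, and leads to the vertex equivalent to $x+d$ on the tree path from $\oo$ to $x$.

  Equivalent vertices have children in the same directions, and corresponding children are equivalent.
  By induction on length, displacement is therefore a bijection from the walks of $Q$ starting at $\oo$ to the vertices of the tree, and a walk with displacement $z$ ends at a vertex equivalent to $z$.
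  This gives conditions~1, 2 and~6, as well as $\alpha_Q=\amax$.
  Condition~3 holds because a path from the root cannot use a back arc.

  If two cycles shared a vertex, we could walk to it and traverse them in either order, contradicting condition~6.
  Each back arc $(x,u)$ closes a cycle with the tree path from $u$ to $x$.
  Every cycle contains a back arc, so it has this form, and it is entered only by the tree arc into $u$.
  This proves condition~4.
  If a path met three cycles, inserting fewer than $n$ turns of each would give $n^3$ walks from the root of length $O(n)$.
  These have only $O(n^2)$ possible displacements, contradicting condition~6 for large $n$.
  This proves condition~5.

  \emph{Computation.}
  Enumerate the finite labeled graphs that satisfy conditions~1--5.
  For each, test condition~6 and the condition
  \begin{quote}
    (C) if $z\in\dom(\alpha_Q)$ and some $t\in T$ binds to $\alpha_Q(z)$ in direction $d$, then $z+d\in\dom(\alpha_Q)$.
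  \end{quote}
  By~\eqref{eq:cover}, both are sentences of Presburger arithmetic.
  Output the first graph that passes.
  The quipu built above passes, because no tile can be added to $\amax$; so the search halts.
  Any $Q$ that passes has $\alpha_Q\subseteq\amax$ by confluence, and applying (C) along the paths of $G$ from $\oo$ gives equality.
\end{proof}

\begin{corollary}
  \label{cor:compute}
  In a confluent TAS, the positions of each tile type form a computable finite union of sets $a+\N b+\N c$.
  If $\amax$ is infinite, it contains an ultimately periodic path of tiles from the seed.
  Confluent temperature 1 systems are not computationally universal: every property of $\amax$ expressible in Presburger arithmetic, with a predicate for each tile type, can be decided from the TAS.
\end{corollary}

\begin{proof}
  The first claim is Theorem~\ref{th:main} with~\eqref{eq:cover}, and the third follows from it.
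  If $\amax$ is infinite, then $Q$ has a cycle, and walking to it and turning forever gives the required path.
\end{proof}

For instance, one can decide whether $\amax$ is finite, and whether a given tile or finite pattern occurs in it.
None of these events can signal the halting of an arbitrary Turing machine.
The same search also answers a question raised in~\cite{DHJ} and~\cite{MRW}, for the model considered here.

\begin{corollary}
  It is decidable whether a TAS is confluent.
\end{corollary}

\begin{proof}
  Search in parallel for two tile paths from the seed that disagree, and for a quipu $Q$ that satisfies (C) and
  \begin{quote}
    (B) if $t\in T$ binds to $\alpha_Q(z)$ in direction $d$ and $\alpha_Q(z+d)\ne t$, then $z+d$ dominates $z$ in the binding graph of $\alpha_Q$.
  \end{quote}
  Under (B) and (C), no tile path from the seed can have a first tile outside $\alpha_Q$, so the TAS is confluent.
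  Conversely, a confluent TAS has such a quipu by Theorem~\ref{th:main} and Lemma~\ref{lem:block}.
  So exactly one search succeeds.

  It remains to test (B).
  The walks of $Q$ trace a spanning tree of the binding graph of $\alpha_Q$.
  A vertex $y$ dominates $z$ exactly when, for some set of children of $y$, the union $U$ of their subtrees contains $z$ and every edge of the binding graph leaving $U$ ends at $y$.
  Each subtree is a translate of the set of displacements of the walks from some vertex of $Q$, which is a computable finite union of sets~\eqref{eq:cover}.
  Hence (B) is a Presburger sentence.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The weakness of confluent temperature 1 systems in the plane comes down to Theorem~\ref{th:local}.
The arguments after it use only connectivity, translations and counting.
The grids of~\cite{DHJ} require no detection procedure, because a doubly periodic assembly is itself spanned by combs (the case $r=2$ of Lemma~\ref{lem:periodic}).

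The proof gives no explicit bound on $L$ or on the size of the quipu, whereas~\cite{MRW,MR,IR} contain quantitative results and allow seeds with several tiles.
It would be interesting to bound $L$ by a polynomial in $|T|$, and to determine the complexity of deciding confluence.
Lemma~\ref{lem:block} depends on confluence, so systems with several maximal assemblies will need a different approach.

\end{document}
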